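# Supply Network Fragility: A Short Proof at Finite Depth

Claude

*Autonomous unpublished manuscript*

*Elliott, Golub, and Leduc (2022) classify the equilibria of a deep supply network as unproductive, critical, or noncritical according to its productivity. I give a short, self-contained proof of this classification. It works directly at finite depth and studies one function: the productivity at which a given relationship strength satisfies firms' first-order condition. The published statement is not true word for word. I amend it at four points and give a counterexample at each. The argument also shows that the critical regime keeps a positive width when firms share a common depth, but can vanish when depth is geometrically distributed.* (*JEL* C62, D21, L14)

A carmaker that wants its brakes to arrive on time can spend money on its relationships with brake suppliers. The return on that spending depends on whether those suppliers can produce, and hence on the spending of firms many layers upstream. Elliott, Golub, and Leduc (2022), henceforth EGL, model this interdependence. In their deep supply networks, output collapses when relationship strength falls below a critical level, the *precipice*. Their main result, Theorem 1, says that firms invest nothing when productivity is low, stop at the precipice when it is intermediate, and move past the precipice when it is high.

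EGL first study a network of infinite depth. They analyze a system of polynomial equations to control how a best-response curve meets a reliability curve, and then transfer the conclusions to finite depth.

My argument solves the first-order condition for productivity instead. This gives an explicit function of relationship strength in the finite-depth model itself. Above the precipice the function is increasing, term by term, for every depth distribution. Between the baseline strength and the precipice it tends to infinity as networks deepen. The regimes then follow from the intermediate value theorem. No best-response curve or infinite-depth game is needed, and no equilibrium has to be transferred from one model to another.

The published statement cannot be proved verbatim, because it fails at four points:

1. In the unproductive regime, investment is arbitrarily small but not zero.
2. Selecting an equilibrium by welfare requires some link between output and profits.
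3. The boundary between the unproductive and critical regimes depends on the depth distribution.
4. For some depth distributions there is no single such boundary. The remedy is a regularity condition below the precipice, whereas EGL impose theirs above it. Their geometric example needs neither condition.

Theorem 1 below incorporates these amendments. It covers all of EGL's input numbers, supplier numbers, and depth distributions, and it holds uniformly in productivity. Sections I–IV build up to it, and Section V discusses the amendments. Appendix A contains the proof, which uses no result from EGL.

## I. Model: Sourcing and Investment

### A. *Depth and Reliability*

The model is EGL's. A firm of depth $d\ge1$ needs $m\ge3$ inputs. For each it has $n\ge2$ potential suppliers, all of depth $d-1$. Links operate independently with probability $x$, the *relationship strength*. Firms of depth 0 always function. If each link delivers with probability $z$, a firm obtains all its inputs with probability

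$$\phi(z)=\big(1-(1-z)^n\big)^m .$$

A firm of depth $d$ therefore functions with probability $r_d(x)=\phi(z_d(x))$, where

$$z_0(x)=1,\qquad z_{d+1}(x)=x\,\phi(z_d(x)). \tag{1}$$

Depth has distribution $\mu_\tau$, with expectation $\mathbb E_\tau$. *Reliability* is $\rho_\tau(x)=\mathbb E_\tau\,\phi(z_d(x))$.

I assume that $\mu_\tau(d)\to0$ for each fixed $d$ as $\tau\to\infty$, which follows from EGL's condition on depths, and consider only $\tau$ with $\mu_\tau(0)<1$. Then $\rho_\tau$ is continuous and strictly increasing. Call depth *diffuse* if $\max_d\mu_\tau(d)\to0$. Geometric distributions with growing mean are diffuse.

### B. *Payoffs and Equilibrium*

Let $\underline x$ be baseline strength and $\kappa>0$ productivity. A firm that chooses strength $y\ge\underline x$ while the others choose $x$ earns

$$\Pi(y;x)=g(\rho_\tau(x))\,P_\tau(y;x)-\frac{C(y)}{\kappa},\qquad P_\tau(y;x)=\mu_\tau(0)+\sum_{d\ge1}\mu_\tau(d)\,\phi\big(y\,r_{d-1}(x)\big).$$

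Here $C(y)$ is EGL's $c(y-\underline x)$. Primes on $P_\tau$ denote derivatives in $y$. I use the following parts of EGL's Properties A, B′, and C:

- The baseline $\underline x$ is below the precipice $x_{\rm crit}$, defined in Section II.
- $C'$ is continuous, convex, and strictly increasing, with $C(\underline x)=C'(\underline x)=0$ and $C'(y)\to\infty$ as $y\to1$. In particular, strength 1 is never optimal.
- Gross profit $g:[0,1]\to\mathbb R_+$ is continuous and strictly decreasing.
- Output $h$ is a continuously differentiable function of reliability.

An *equilibrium* is a strength $x$ that maximizes $\Pi(\cdot\,;x)$. It is *undominated* if it maximizes welfare, $h(\rho_\tau(x))-C(x)/\kappa$, among equilibria.

EGL also maintain their Assumption 1: for $x>x_{\rm crit}$ and large $\tau$, profit has exactly one interior local maximum. I do not use it.

## II. Reliability at a Given Relationship Strength

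### A. *The Shape of the Sourcing Function*

Let $\psi(z)=z\phi'(z)$, and let $\eta=\psi/\phi$ be the elasticity of $\phi$.

LEMMA 1:

(*a*) *On $(0,1)$, $\eta$ decreases strictly from $m$ to $0$. Define $z_{\rm crit}$ by $\eta(z_{\rm crit})=1$, and put $r_{\rm crit}=\phi(z_{\rm crit})$ and $x_{\rm crit}=z_{\rm crit}/r_{\rm crit}$.*

(*b*) *We have $x_{\rm crit}<1$. Also $x_{\rm crit}\,\phi(z)\le z$ on $[0,1]$, with equality only at $0$ and $z_{\rm crit}$.*

(*c*) *On $[z_{\rm crit},1)$, both $\psi'$ and $\phi''$ are negative.*

(*d*) *The tangent to $\phi$ at any $z\ge z_{\rm crit}$ lies weakly above $\phi$ on all of $[0,1]$.*

Part (c) will make the incentive to invest fall as strength rises above the precipice. Part (d) will rule out large deviations there, even though $\phi$ is not concave.

### B. *The Precipice*

By induction, $z_d(x)$ is nondecreasing in $x$ and nonincreasing in $d$. Its limit $z_\infty(x)\le x$ solves $z=x\phi(z)$. For $x<x_{\rm crit}$, Lemma 1(b) leaves only the solution 0. For $x\ge x_{\rm crit}$, the inequality $z_d\ge z_{\rm crit}$ implies $z_{d+1}\ge x_{\rm crit}\phi(z_{\rm crit})=z_{\rm crit}$. Using Lemma 1(b) again at $x=x_{\rm crit}$ gives

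$$z_\infty(x)=0\ \text{ for }x<x_{\rm crit},\qquad z_\infty(x_{\rm crit})=z_{\rm crit},\qquad z_d(x)\ge z_{\rm crit}\ \text{ for }x\ge x_{\rm crit}\text{ and all }d. \tag{2}$$

Since $\rho_\tau(x)\to\phi(z_\infty(x))$, this $x_{\rm crit}$ is EGL's precipice.

## III. The Productivity That Supports a Given Strength

### A. *The First-Order Condition*

Because $\psi(z_0)=\psi(1)=0$, we have $xP_\tau'(x;x)=\mathbb E_\tau\psi(z_d(x))$. Every equilibrium $x>\underline x$ therefore satisfies

$$\kappa=K_\tau(x):=\frac{x\,C'(x)}{g(\rho_\tau(x))\;\mathbb E_\tau\psi(z_d(x))}. \tag{3}$$

The function $K_\tau$ is positive and continuous on $(\underline x,1)$. Since $\psi\le m\phi$,

$$K_\tau(x)\ \ge\ \frac{x\,C'(x)}{m\,g(0)\,\rho_\tau(x)}. \tag{4}$$

In particular, $K_\tau(x)\to\infty$ as $x\to1$.

LEMMA 2:

(*a*) *On $[x_{\rm crit},1)$, each $K_\tau$ is strictly increasing, and $K_\tau$ converges pointwise to a finite, strictly increasing function $K_\infty$.*

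(*b*) *On compact subsets of $(\underline x,x_{\rm crit})$, $K_\tau\to\infty$ uniformly.*

### B. *From the First-Order Condition to Equilibrium*

Call $x\in(\underline x,1)$ *sustainable* if it is an equilibrium when $\kappa=K_\tau(x)$.

LEMMA 3: *Each of the following conditions makes $x$ sustainable:*

(*a*) *$x\ge x_{\rm crit}$;*

(*b*) *$(m-1)(x-\underline x)\le x^{m-1}$;*

(*c*) *for every $\kappa$, $\Pi(\cdot\,;x)$ has exactly one interior local maximum.*

When depth is diffuse, strengths just below the precipice can be handled without any condition on costs. The sequence (1) lingers near $z_{\rm crit}$ and then drops quickly toward 0, so few firms lie in between. Let $\nu_p$ be the law with mass $p$ at $z_{\rm crit}$ and mass $1-p$ at 0.

LEMMA 4: *Suppose that $x_\tau\le x_{\rm crit}$ and $x_\tau\to x_{\rm crit}$ along a sequence of indices $\tau\to\infty$. Consider the law of $z_d(x_\tau)$ under $\mu_\tau$.*

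(*a*) *If depth is diffuse, every weak limit point of these laws is some $\nu_p$.*

(*b*) *If the laws converge to $\nu_p$ with $p>0$, then $x_\tau$ is sustainable for large $\tau$.*

### C. *Ranking Equilibria*

The condition $h'\ge g$ says that one more functional firm adds at least as much to output as it collects in gross profit.

LEMMA 5: *If $h'\ge g$, the higher of two equilibria has strictly higher welfare.*

## IV. Equilibrium Regimes

### A. *The Classification*

Given $\epsilon>0$, call an equilibrium *unproductive* if it is at most $\underline x+\epsilon$, and *critical* if it is within $\epsilon$ of $x_{\rm crit}$. The next assumption enters only the theorem's last sentence.

ASSUMPTION 1′: *At least one of the following holds:*

(*a*) *depth is diffuse;*

(*b*) *$(m-1)(x_{\rm crit}-\underline x)\le\underline x^{\,m-1}$;*

(*c*) *for all large $\tau$, all $\kappa$, and all $x\in(\underline x,x_{\rm crit})$, profit has exactly one interior local maximum.*

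Case (a) includes EGL's geometric example. Case (b) holds whenever the baseline is close enough to the precipice, which is also how EGL secure their Assumption 1. Case (c) is their assumption moved to the other side of the precipice.

THEOREM 1: *Let $n\ge2$, $m\ge3$, $\underline x>0$, and $\epsilon>0$. There exist $0<\kappa_0<\underline\kappa<\bar\kappa$ and $\underline\tau$ such that, for every $\tau\ge\underline\tau$ and every $\kappa>0$, there is a highest equilibrium $x^*_\tau(\kappa)$. If $h'\ge g$, it is the unique undominated equilibrium. It has these properties:*

(*i*) *It is unproductive for $\kappa<\kappa_0$, and either unproductive or critical for $\kappa_0\le\kappa<\underline\kappa$.*

(*ii*) *It is critical for $\underline\kappa\le\kappa\le\bar\kappa$.*

(*iii*) *It exceeds $x_{\rm crit}$ for $\kappa>\bar\kappa$.*

(*iv*) *It is strictly increasing in $\kappa$ for $\kappa\ge\underline\kappa$.*

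*Under Assumption 1′, a single number $\kappa_\tau\in[\kappa_0,\underline\kappa]$ can replace both $\kappa_0$ and $\underline\kappa$ in (i)–(iv).*

The theorem also holds for $\underline x=0$, with one qualification. Part (i) then describes every equilibrium, but I prove that one exists in that range only under Assumption 1′(c).

*Why the Regimes Arise.*—The graph of $K_\tau$ starts at 0 and climbs very high just above $\underline x$. It comes back down just below $x_{\rm crit}$, and from $x_{\rm crit}$ onward it increases to infinity. Equilibria lie where the graph has height $\kappa$. Let $\kappa_\tau$ be the floor of the valley near $x_{\rm crit}$. For $\kappa<\kappa_\tau$, all crossings are next to $\underline x$. At $\kappa_\tau$, the last crossing jumps to the precipice. As $\kappa$ rises further, that crossing moves to the right.

### B. *The Width of the Critical Regime*

As in EGL's statement, $\epsilon$ is fixed before the thresholds are chosen. Their interpretation calls for more: a critical interval that survives as $\epsilon\to0$. The function $K_\tau$ tells us when there is one. Put

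$$A=x_{\rm crit}\,C'(x_{\rm crit}),\qquad \kappa_{\rm top}=K_\infty(x_{\rm crit})=\frac{A}{r_{\rm crit}\,g(r_{\rm crit})}.$$

PROPOSITION 1: *Let $\underline x>0$ and let Assumption 1′ hold. Set $H(r)=r\,g(r)$ if depth is diffuse, and $H(r)=g(r)\,\psi(\phi^{-1}(r))$ if all firms have depth $\tau$. In either case,*

$$\kappa_\tau\ \to\ \kappa_{\rm low}:=\frac{A}{\max_{0\le r\le r_{\rm crit}}H(r)}.$$

*For fixed $\kappa$, the strength $x_\tau^*(\kappa)$ tends to $\underline x$ if $\kappa<\kappa_{\rm low}$, and to $x_{\rm crit}$ if $\kappa_{\rm low}<\kappa\le\kappa_{\rm top}$. Its lower limit exceeds $x_{\rm crit}$ if $\kappa>\kappa_{\rm top}$.*

*With a common depth, $\kappa_{\rm low}<\kappa_{\rm top}$ always. With diffuse depth, $\kappa_{\rm low}<\kappa_{\rm top}$ if and only if $r_{\rm crit}$ does not maximize $r\,g(r)$ on $[0,r_{\rm crit}]$.*

A common depth thus gives EGL's three regimes with thresholds that depend on neither $\epsilon$ nor $\tau$. This is the situation drawn in their Figure 6, where a firm responds to a single supplier reliability.

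Geometric depth behaves differently. On the precipice, some firms have suppliers of reliability close to $r_{\rm crit}$, and almost all the others have suppliers that nearly always fail. If aggregate gross profit $r\,g(r)$ is increasing, the incentive to invest is then strongest at the top of the precipice, and the critical interval shrinks to a point.

## V. Discussion of the Amendments

EGL assert parts (ii) and (iii), and monotonicity, for the undominated equilibrium. They also assert that $x_\tau^*(\kappa)=\underline x$ for all $\kappa<\underline\kappa$. The four examples below contradict that statement while satisfying Properties A, B′, and C and Assumption 1. Appendix B verifies the second and fourth.

In the first three, take $g(r)=2-r$. Take $\underline x>0$ close enough to $x_{\rm crit}$ that Assumption 1′(b) holds and $\phi$ is concave on $[\underline x\,r_{\rm crit},1]$. Profit is then strictly concave for $x>x_{\rm crit}$, with an interior maximum, so Assumption 1 holds. Except in the second example, take $h(r)=g(0)\,r$, so that the undominated equilibrium is the highest one.

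*Example 1: Investment Is Not Exactly Zero.*—We have $P_\tau'(\underline x;\underline x)>0=C'(\underline x)$. Hence $\underline x$ is not an equilibrium for any $\kappa$ or any finite $\tau$.

*Example 2: Output Must Be Linked to Profits.*—The published properties place no joint restriction on $h$ and $g$. Let $h(r)=\delta r$, with $\epsilon$ and $\delta$ small. For each $\kappa$ and all large $\tau$, every critical equilibrium has lower welfare than an unproductive one.

*Example 3: The Lower Threshold Depends on Depth.*—Let all firms have depth $\tau$ when $\tau$ is even, and let depth be geometric with mean $\tau^2$ when $\tau$ is odd. By Proposition 1, $\kappa_\tau$ has two distinct limit points. For $\kappa$ between them, the highest equilibrium eventually alternates between critical and unproductive.

*Example 4: Assumption 1 Does Not Order the Regimes.*—Let $n=2$ and $m=25$, and let depth take the two values $\tau$ and $2\tau$. For suitable weights, costs, and profits, and all large $\tau$, there is a critical equilibrium at one productivity, while all equilibria are unproductive at a higher one.

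These examples show that each point needs amending. I do not claim that $h'\ge g$ and Assumption 1′ are the weakest possible repairs.

## VI. Related Literature

The model, the precipice, and the classification are due to EGL, and theirs is the only earlier proof I know of. My comparison with it relies on the outline in their Section IVA; I have not been able to check the proofs in their online appendix. Elliott and Golub (2022) survey the surrounding literature.

Three ideas used here are EGL's. The first is that investments are strategic substitutes above the precipice, so that at most one equilibrium lies there. Lemma 1(c) is a form of that property. The second is that welfare selects the highest equilibrium. The third is that a high baseline strength justifies first-order conditions. What I add is the term-by-term use of the first idea at finite depth through (3), the proofs given here, and the analysis of the lower threshold.

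The recursion (1) is an and–or tree recursion of the kind studied by Luby, Mitzenmacher, and Shokrollahi (1998). Writing its threshold as the minimum of $z/\phi(z)$ is standard in coding theory (Richardson and Urbanke 2008). Obtaining comparative statics from the largest root of an equation, without uniqueness, follows Milgrom and Roberts (1994).

## VII. Concluding Discussion

Above the precipice, the behavior of equilibrium rests on one inequality, $\psi'<0$, whatever the depth distribution. That inequality is where the proof needs $m\ge3$. It fails at $z_{\rm crit}$ for $m=2$ and $n=4$, as (A1) below shows. On the precipice the depth distribution matters: how much firms' depths vary can decide whether fragility occurs over an interval of productivities or only near one value.

## Appendix A: Proof of the Classification

PROOF OF LEMMA 1:

Put $u=z/(1-z)$, which increases from 0 to $\infty$. From $\psi(z)=mn\,z(1-z)^{n-1}\phi(z)^{1-1/m}$ we get

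$$\eta(z)=\frac{mnu}{(1+u)^n-1}=\frac{m}{\int_0^1(1+tu)^{n-1}\,dt},\qquad \frac{z\psi'(z)}{\psi(z)}=1-(n-1)u+\Big(1-\frac1m\Big)\eta(z). \tag{A1}$$

(a) This is immediate from the first formula.

(b) The derivative of $\phi(z)/z$ has the sign of $\eta-1$. So $z_{\rm crit}$ is its unique maximizer, and the maximum $1/x_{\rm crit}$ exceeds $\phi(1)=1$.

(c) Suppose $z\in[z_{\rm crit},1)$ and $\psi'(z)\ge0$. Since $\eta(z)\le1$, the second formula gives $(n-1)u\le a:=2-1/m$. The first then gives

$$m\le\int_0^1(1+tu)^{n-1}\,dt\le\int_0^1e^{at}\,dt=\frac{e^a-1}{a}.$$

The right side is below $2.6$ for $m=3$, and below $(e^2-1)/2<3.2$ for $m\ge4$. This is a contradiction, so $\psi'<0$. It follows that $z\phi''=\psi'-\phi'<0$.

(d) Consider the function equal to $z/x_{\rm crit}$ on $[0,z_{\rm crit}]$ and to $\phi$ on $[z_{\rm crit},1]$. It is differentiable, because $\phi'(z_{\rm crit})=1/x_{\rm crit}$. It is concave by (c) and lies above $\phi$ by (b). Its tangents therefore lie above $\phi$. ∎

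PROOF OF LEMMA 2:

(a) The numerator of (3) is strictly increasing, and $g(\rho_\tau(x))$ is decreasing. Each $\psi(z_d(x))$ is nonincreasing by (2) and Lemma 1(c). As $\tau\to\infty$, the denominator tends to $g(\phi(z_\infty(x)))\,\psi(z_\infty(x))$. This limit is nonincreasing, and it is positive because $z_{\rm crit}\le z_\infty(x)<1$.

(b) On $[a,b]\subset(\underline x,x_{\rm crit})$, (4) gives $K_\tau\ge aC'(a)/(m\,g(0)\rho_\tau(b))$, and $\rho_\tau(b)\to0$ by (2). ∎

PROOF OF LEMMA 3:

Write $P=P_\tau(\cdot\,;x)$.

(a) Let $T(y)$ and $U(y)$ be the amounts by which $P$ and $C$ exceed their tangents at $x$. When $\kappa=K_\tau(x)$, the linear terms in profit cancel, leaving

$$\Pi(y;x)-\Pi(x;x)=g(\rho_\tau(x))\,T(y)-U(y)/\kappa. \tag{A2}$$

By (2) and Lemma 1(d), each term $\phi(y\,r_{d-1}(x))$ lies below its tangent at $y=x$. Hence $T\le0$. Convexity of $C$ gives $U\ge0$.

(b) The ratio

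$$\phi'(z)/z^{m-1}=mn(1-z)^{n-1}\Big(\sum_{j=0}^{n-1}(1-z)^j\Big)^{m-1}$$

is nonincreasing, and hence so is $P'(y)/y^{m-1}$. The ratio $C'(y)/(y-\underline x)$ is nondecreasing, by convexity of $C'$. For $y\ge x$,

$$\frac{P'(y)}{P'(x)}\le\Big(\frac yx\Big)^{m-1}\le\frac{y-\underline x}{x-\underline x}\le\frac{C'(y)}{C'(x)}.$$

The middle inequality holds because both sides equal 1 at $y=x$, and on $[0,1]$ the left side has slope at most $(m-1)/x^{m-1}\le1/(x-\underline x)$. For $y\le x$, all three inequalities reverse. So at $\kappa=K_\tau(x)$, profit rises up to $x$ and falls afterward.

(c) The ratio $Q=C'/P'$ is positive and continuous on $(\underline x,1)$, and tends to infinity at 1. Profit rises where $Q<\lambda:=\kappa g(\rho_\tau(x))$ and falls where $Q>\lambda$. It suffices to show that $Q$ is nondecreasing, since every stationary point is then a global maximum.

Suppose $y_1<y_2$ and $Q(y_1)>Q(y_2)$. Choose $\kappa$ so that $\lambda$ is strictly between these values. The hypothesis implies that $Q$ takes every positive value. Since $Q$ is bounded away from 0 on $[y_1,1)$, we have $Q(y_0)<\lambda$ for some $y_0<y_1$. Profit then has local maxima in both $(y_0,y_1)$ and $(y_2,1)$, a contradiction. ∎

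PROOF OF LEMMA 4:

(a) By Lemma 1(b), $\Delta(z)=z-x_{\rm crit}\phi(z)$ is nonnegative and vanishes only at 0 and $z_{\rm crit}$. Since $x_\tau\le x_{\rm crit}$, we have $\Delta(z_d)\le z_d-z_{d+1}$. These differences sum to at most 1, so

$$\mathbb E_\tau\Delta(z_d)\le\max_d\mu_\tau(d)\to0.$$

(b) For $d\ge1$ we have $r_{d-1}=z_d/x_\tau$. So the polynomials $P_\tau(\cdot\,;x_\tau)$, of degree at most $mn$, converge coefficient by coefficient to $y\mapsto p\,\phi(y\,r_{\rm crit})$. Also $K_\tau(x_\tau)$ is bounded, because $p>0$. Now apply (A2) at $x_\tau$.

Since $\phi''(z_{\rm crit})<0$, the polynomials are eventually concave on a fixed interval around $x_{\rm crit}$, and there $T\le0\le U$. Outside that interval, $T\le o(1)$ uniformly by Lemma 1(d), while $U$ is bounded away from 0 by strict convexity of $C$. So for large $\tau$ no deviation is profitable. ∎

PROOF OF LEMMA 5:

Let $x<x'$ be equilibria, with reliabilities $r<r'$. A firm that deviates from $x'$ to $x$ functions with probability $P_\tau(x;x')\ge P_\tau(x;x)=r$. This deviation is unprofitable, so

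$$\frac{C(x')-C(x)}{\kappa}\le g(r')(r'-r)<\int_r^{r'}g(s)\,ds\le h(r')-h(r).\qquad∎$$

PROOF OF THEOREM 1:

Reducing $\epsilon$ only strengthens the claims. So assume that $\underline x+\epsilon<x_{\rm crit}-\epsilon$, that $x_{\rm crit}+\epsilon<1$, and, if $\underline x>0$, that $(m-1)\epsilon\le\underline x^{\,m-1}$.

*Thresholds.*—Choose $\underline\kappa$ and $\bar\kappa$, and define $\kappa_0$, by

$$K_\infty(x_{\rm crit})<\underline\kappa<\bar\kappa<K_\infty(x_{\rm crit}+\epsilon),\qquad \kappa_0=\frac{(\underline x+\epsilon)\,C'(\underline x+\epsilon)}{m\,g(0)}.$$

Let $\kappa_\tau$ be the minimum of $K_\tau$ on $[\underline x+\epsilon,1)$. By (4) and Lemma 2, for all large $\tau$,

$$\kappa_0\le\kappa_\tau\le K_\tau(x_{\rm crit})<\underline\kappa,\qquad K_\tau>\bar\kappa\ \text{ on }\ [\underline x+\epsilon,\,x_{\rm crit}-\epsilon]\cup[x_{\rm crit}+\epsilon,\,1). \tag{A3}$$

By (3), every equilibrium is therefore unproductive or critical when $\kappa\le\bar\kappa$, and unproductive when $\kappa<\kappa_\tau$.

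*High Productivity.*—Let $\kappa\ge\underline\kappa$. By Lemma 2(a), the equation $K_\tau(x)=\kappa$ has exactly one root above $x_{\rm crit}$, and this root increases strictly with $\kappa$. It is an equilibrium by Lemma 3(a), and hence the highest one. With (A3), this proves (ii)–(iv).

*Low Productivity.*—Let $\kappa<\underline\kappa$. Since $\underline x>0$, we have $K_\tau(x)\to0$ as $x\downarrow\underline x$. So $K_\tau=\kappa$ has a root in $(\underline x,\underline x+\epsilon)$, which is an equilibrium by Lemma 3(b). The set of equilibria is closed, by continuity of $\Pi$, and is bounded away from 1. It therefore has a highest element, and (i) follows. Lemma 5 gives the welfare claim for all $\kappa$.

*A Single Lower Threshold.*—Under Assumption 1′, for large $\tau$, every $x\in[\underline x+\epsilon,x_{\rm crit})$ with $K_\tau(x)\le\bar\kappa$ is sustainable. In cases (b) and (c), this is Lemma 3. In case (a), a sequence of exceptions $x_\tau$ would tend to $x_{\rm crit}$ by Lemma 2(b). By Lemma 4(a), the associated laws would converge to some $\nu_p$ along a subsequence, and (4) would force $p>0$. This contradicts Lemma 4(b).

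For $\kappa\ge\kappa_\tau$, take the largest root of $K_\tau=\kappa$. It is at least $\underline x+\epsilon$. If it is below $x_{\rm crit}$, then $\kappa<K_\tau(x_{\rm crit})<\bar\kappa$, so it is sustainable by the previous paragraph. Otherwise it is sustainable by Lemma 3(a). It is thus the highest equilibrium, and by (A3) it is critical when $\kappa\le\bar\kappa$. For any larger $\kappa$, the intermediate value theorem gives a root strictly to its right. So $\kappa_\tau$ can replace both $\kappa_0$ and $\underline\kappa$. ∎

*A Zero Baseline.*—Only the existence of an equilibrium at low productivity used $\underline x>0$. Let $\underline x=0$ and assume 1′(c). If $K_\tau=\kappa$ has a root, that root is an equilibrium by Lemma 3. Otherwise $K_\tau>\kappa$ everywhere. Monotonicity of $Q$ in the proof of Lemma 3(c) then gives $\Pi(y;x)\le\Pi(x;x)$ whenever $0<x<x_{\rm crit}$ and $y\ge x$. Letting $x\downarrow0$ shows that 0 is an equilibrium.

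## Appendix B: The Critical Interval and the Examples

PROOF OF PROPOSITION 1:

Suppose $x_\tau\le x_{\rm crit}$, $x_\tau\to x_{\rm crit}$, and $\rho_\tau(x_\tau)\to r$. Then $r\le r_{\rm crit}$, and the denominator of (3) tends to $H(r)$. With a common depth, this is continuity. With diffuse depth it follows from Lemma 4(a), because $\psi=\phi$ at 0 and at $z_{\rm crit}$.

By Lemma 2, the minimizers defining $\kappa_\tau$ are at most $x_{\rm crit}$ and tend to it. Passing to subsequences gives $\liminf\kappa_\tau\ge\kappa_{\rm low}$. Conversely, fix $r\in(0,r_{\rm crit})$. By (2), for large $\tau$ there is an $x_\tau\le x_{\rm crit}$ with $\rho_\tau(x_\tau)=r$, and $x_\tau\to x_{\rm crit}$. Hence $\limsup\kappa_\tau\le A/H(r)$, and so $\kappa_\tau\to\kappa_{\rm low}$.

The two limits of $x_\tau^*(\kappa)$ follow from Theorem 1, since $\epsilon$ is arbitrary and $\bar\kappa>\kappa_{\rm top}$. Next, Lemma 1(b) and the fixed-point equation give $z_\infty(x)\to z_{\rm crit}$ as $x\downarrow x_{\rm crit}$. So if $\kappa>\kappa_{\rm top}$, some $x>x_{\rm crit}$ has $K_\infty(x)<\kappa$, and $x_\tau^*(\kappa)>x$ for large $\tau$.

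Finally, $\kappa_{\rm top}=A/H(r_{\rm crit})$ in both cases. With a common depth, $H$ is strictly decreasing near $r_{\rm crit}$, because $\psi'(z_{\rm crit})<0$. ∎

*Details of Example 2.*—Take $\epsilon$ as in the proof of Theorem 1, and put $b=x_{\rm crit}+\epsilon$. At a critical equilibrium, $z_d\le b$ for $d\ge1$, so $\mathbb E_\tau\psi(z_d)\ge\eta(b)\big(\rho_\tau-\mu_\tau(0)\big)$. By (3),

$$\kappa\big(\rho_\tau-\mu_\tau(0)\big)\le M:=\frac{b\,C'(b)}{g(1)\,\eta(b)}.$$

For fixed $\kappa$ and large $\tau$, Lemmas 2(b) and 3(b) supply an unproductive equilibrium. Its reliability is at least $\mu_\tau(0)$. The welfare advantage of the critical equilibrium is thus at most $\big[\delta M-C(x_{\rm crit}-\epsilon)+C(\underline x+\epsilon)\big]/\kappa$. This is negative for small $\delta$, whatever the value of $\kappa$.

*Details of Example 4.*—Let $n=2$, $m=25$, and $\underline x=\frac78x_{\rm crit}$. Let $C(x)=(x-\underline x)^3$ up to a point slightly above $x_{\rm crit}$, continued so as to satisfy Property B′. By (A1),

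$$z_{\rm crit}=\frac{48}{49},\qquad \frac{z\phi''(z)}{\phi'(z)}=\frac{48}{2+u}-u.$$

So $\phi$ is concave on $[\frac67,1]=[\underline x\,r_{\rm crit},1]$, and Assumption 1 holds for any positive $g$.

At $x_{\rm crit}$ we have $xC''/C'=16$. Along equilibria $x_\tau\to x_{\rm crit}$, the second-order condition therefore requires

$$\limsup\ \mathbb E_\tau S(z_d)\le0,\qquad\text{where } S(z)=z^2\phi''(z)-16\,z\phi'(z).$$

The function $S$ is positive on $(0,\frac13]$. Put mass $p$ on depth $\tau$ and mass $1-p$ on depth $2\tau$. Take $p>0$ so small that $pS(z_{\rm crit})+(1-p)S(z')>0$ for all $z'\in[\frac14,\frac13]$. Let $\alpha<\beta$ be the values of $p\,r_{\rm crit}+(1-p)\phi(z')$ at the ends of that interval. Choose a smooth, positive, decreasing $g$ with $g\ge1$ on $[0,\alpha]$ and $g\le\delta$ on $[\beta,1]$.

When $x_\tau\to x_{\rm crit}$ from below, any limit point $(z,z')$ of $(z_\tau,z_{2\tau})$ satisfies $z'\le z\le z_{\rm crit}$. It also has $z=z_{\rm crit}$ or $z'=0$, since iterates of $x_{\rm crit}\phi$ started below $z_{\rm crit}$ tend to 0. The limiting reliability $r=p\phi(z)+(1-p)\phi(z')$ thus determines the pair.

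Fix $\kappa$, and suppose there are equilibria above $\underline x+\epsilon$ for infinitely many $\tau$. Those below $x_{\rm crit}$ tend to it, by Lemma 2(b). For them, (4) excludes $r=0$, and the second-order condition excludes $r\in(0,p\phi(\frac13)]$ and $r\in[\alpha,\beta]$. Two possibilities remain:

- If $p\phi(\frac13)<r<\alpha$, then $\kappa\le L:=A/\big(p\phi(\frac13)\big)$, because $\psi\ge\phi$ on $[0,z_{\rm crit}]$.
- If $r>\beta$, or the equilibria are at least $x_{\rm crit}$, then $\kappa\ge A/(m\delta)$.

For small $\delta$, we can choose $\kappa$ strictly between these two bounds. At that $\kappa$, all equilibria are unproductive for large $\tau$.

On the other hand, the strengths $x_\tau$ with $\rho_\tau(x_\tau)=p\,r_{\rm crit}$ have limit pair $(z_{\rm crit},0)$. By Lemma 4(b), they are eventually critical equilibria, at productivities tending to $A/\big(p\,r_{\rm crit}\,g(p\,r_{\rm crit})\big)<L$. The regimes are therefore out of order.

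## References

**Elliott, Matthew, and Benjamin Golub.** 2022. "Networks and Economic Fragility." *Annual Review of Economics* 14: 665–96.

**Elliott, Matthew, Benjamin Golub, and Matthew V. Leduc.** 2022. "Supply Network Formation and Fragility." *American Economic Review* 112 (8): 2701–47. arXiv:2001.03853.

**Luby, Michael G., Michael Mitzenmacher, and M. Amin Shokrollahi.** 1998. "Analysis of Random Processes via And-Or Tree Evaluation." In *Proceedings of the Ninth Annual ACM-SIAM Symposium on Discrete Algorithms*, 364–73.

**Milgrom, Paul, and John Roberts.** 1994. "Comparing Equilibria." *American Economic Review* 84 (3): 441–59.

**Richardson, Tom, and Rüdiger Urbanke.** 2008. *Modern Coding Theory*. Cambridge: Cambridge University Press.
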